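# A short proof of the Gusev–Sapir theorem on limit varieties of aperiodic monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gusev and Sapir found a fourteenth limit variety of aperiodic monoids. They also showed that any further one lies in the join of the variety of idempotent monoids and the variety generated by the three-element aperiodic cyclic monoid. We derive both results from one criterion: inside a certain explicit variety, a subvariety is finitely based if and only if it satisfies one of three short identities. The only outside result used to prove that the fourteenth variety is a limit variety is Higman's lemma.

## 1. Introduction

All varieties are varieties of monoids. A variety is *FB* if it is finitely based, and *HFB* if all its subvarieties are FB. A *limit variety* is a minimal non-FB variety. A bar denotes the left–right dual of a variety or an identity. Consider the identities

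$$xtx\approx x^2tx\approx xtx^2, \tag{h}$$

the monoids

$$A_0^1=\langle a,b\mid a^2=a,\ b^2=b,\ ab=0\rangle^1=\{1,a,b,ba,0\},$$

$$A^1=\langle a,b,c\mid a^2=a,\ b^2=b,\ ab=ca=0,\ ac=cb=c\rangle^1=\{1,a,b,c,ba,bc,0\},$$

and the varieties $\mathbf A_0$ and $\mathbf A$ that these monoids generate. Put

$$\mathbf F=\operatorname{var}\{(\mathrm h),\ \ xy^2x\approx x^2y^2,\ \ xsyt\,x^2y^2\approx xsyt\,y^2x^2\},\qquad \mathbf W=\mathbf A_0\vee\mathbf F\vee\overline{\mathbf F}.$$

The variety $\mathbf F$ is called $\mathbb E^1\{\sigma_2\}$ in [6]. Omitting its last identity gives the variety $\mathbb E^1$.

### Known results

Thirteen limit varieties of aperiodic monoids were known before [6]. The *first eleven* are:

- two varieties of Jackson [8];
- $\mathbf A\vee\overline{\mathbf A}$, of Zhang and Luo [14];
- $\mathbf J$ and its dual, of Gusev [3];
- $\mathbf K$ and its dual, of Gusev and Sapir [5];
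- $\mathbf J_1$, $\mathbf J_2$ and their duals, of Gusev, Li and Zhang [4].

The other two are $\mathbf A\vee\mathbf F$ and its dual, found by Sapir [12].

Let $\mathbf C$ be generated by the monoid $\{1,c,c^2=0\}$, let $\mathbf B=\operatorname{var}\{x\approx x^2\}$, and let $\mathbf R=\operatorname{var}\{x\approx x^2,\ xyz\approx xyxzxyz\}$. The pair $\{\mathbf R,\overline{\mathbf R}\}$ is the pair $\{\mathbb L_3^1,\mathbb R_3^1\}$ of [6]. The main results of Gusev and Sapir [6, Theorem 7.5 and Section 8] are as follows.

**Theorem A.** *$\mathbf W$ is a limit variety, and it differs from the thirteen varieties above.*

**Theorem B.** *Let $\mathbf V$ be a non-HFB variety of aperiodic monoids that contains none of these fourteen varieties. Then $\mathbf V\subseteq\mathbf C\vee\mathbf B$, and $\mathbf V$ contains $\mathbf C\vee\mathbf R$ or its dual. Any further limit variety of aperiodic monoids lies in $\mathbf C\vee\mathbf B$ and properly contains $\mathbf C\vee\mathbf R$ or its dual.*

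The proof in [6] is the only one I know. For Theorem A it uses:

- the lattice of varieties of idempotent monoids and several word problems, to find a basis for $\mathbb E^1\vee\overline{\mathbb E^1}$;
- the theorem of Jackson and Lee [9] that $\mathbb E^1$ is HFB, which it extends to that join;
- a second finite basis theorem, [12, Lemma 4.3], which rests on [5, Corollary 3.6];
- Sapir's results on stable sets of words, to show that $\mathbf W$ is not FB.

### What is new

We prove Theorem A without any of these ingredients. Let $\mathbf P$ be the self-dual variety defined by (h) and all identities

$$x\,p\,q\,x\approx x\,p\,x\,q\,x\qquad(p,q\text{ products of squares of letters}). \tag{$\rho$}$$

**Theorem C.** *A subvariety of $\mathbf P$ is FB if and only if it satisfies at least one of*

$$(\alpha)\ \ x^2y^2\approx(xy)^2,\qquad(\beta)\ \ xty^2x\approx xtxy^2x,\qquad(\bar\beta)\ \ xy^2tx\approx xy^2xtx.$$

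The contribution of this paper is this formulation and its short direct proof.

For "only if" (Section 3), we insert a marker letter into a step of a deduction. This removes the need to trace occurrences of letters back through a substitution.

For "if" (Section 4), one sorting argument treats all three identities. It replaces the three finite basis theorems used in [6].

Theorem A then follows by direct checks (Section 5). Theorem B (Section 6) refers to the first eleven varieties. Like [6], we therefore quote the earlier classification from [4, 5], together with two classical facts on idempotent monoids. No result first proved in [6] is used.

**Credits.** The test words in Section 3, and the idea of keeping $x$ out of their middle, come from [14, 12, 6]. Sorting by adjacent transpositions is a standard method; see [11]. Reductions to identities with two multiple letters appear in [10, 5]. The conclusion of the "if" part was known, by [6, Theorem 6.3] for $(\alpha)$ and by [5, Corollary 3.6] for $(\beta)$ and $(\bar\beta)$. Lemmas 3–5 are versions of results in [1, 12, 5], and Lemmas 6 and 7 are results of [6]. All of these are proved here.

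## 2. Preliminaries

A letter is *simple* in a word if it occurs exactly once, and *multiple* if it occurs more than once. The simple letters cut the word into possibly empty *blocks*. We write $\operatorname{con}(u)$ for the set of letters of $u$, and $\operatorname{ini}(u)$ for the word formed by their first occurrences. The word $u(x,y,\dots)$ is the *restriction* of $u$ to the listed letters. A restriction of an identity is a consequence of it.

To *frame* an identity is to multiply it by a new letter on the left and another new letter on the right. This gives an equivalent identity. We call an identity *aligned* if it has the form

$$u=t_0a_1t_1\cdots a_mt_m\ \approx\ t_0b_1t_1\cdots b_mt_m=v, \tag{1}$$

where $\operatorname{con}(u)=\operatorname{con}(v)$ and $t_0,\dots,t_m$ are exactly the simple letters of each side. It is *balanced* if also $\operatorname{con}(a_j)=\operatorname{con}(b_j)$ for all $j$.

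The substitution $t_j\mapsto q_jt_jp_{j+1}$, with $q_0=p_{m+1}=1$, replaces $a_j$ and $b_j$ by $p_ja_jq_j$ and $p_jb_jq_j$. We call this *padding* block $j$ by $(p_j,q_j)$.

Under (h), any occurrence of a multiple letter may be replaced by any positive power of that letter. In particular, $x^2\approx x^3$. We use this freely.

**Lemma 1.** *Assume* (h).

1. *Under $(\rho)$, a letter $x$ may be inserted or deleted between two occurrences of $x$ in one block.*
2. *Under $(\alpha)$, the idempotents form a submonoid. Hence any factor of a block may be doubled, and $(\rho)$ follows from its instance $xy^2z^2x\approx xy^2xz^2x$.*
3. *Under $(\beta)$, a letter $x$ may be inserted or deleted at any place that has an $x$ somewhere to its left and an $x$ to its right in the same block. In particular, $(\rho)$ holds.*

*Proof.* For (1), square the intervening letters and apply $(\rho)$.

For (2), idempotents $e,f$ satisfy $ef=e^2f^2=(ef)^2$. So every product of squares is idempotent.

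For (3), consider $xw\,y_1^2\cdots y_k^2x$. Use $(\beta)$ to insert $x$ before $y_k^2,\dots,y_1^2$ in turn. Then use it to delete the $x$ before $y_2^2,\dots,y_k^2$ in turn. The result is $xw\,x\,y_1^2\cdots y_k^2x$. ∎

**Lemma 2.** *Let $\mathbf V$ satisfy* (h) *and $u\approx v$.*

1. *If $\mathbf V$ is not idempotent, then $u$ and $v$ have the same simple letters and the same multiple letters. If $\mathbf V$ is also non-commutative, the simple letters occur in the same order.*
2. *If $\mathbf V$ violates $(\alpha)$, then it is neither idempotent nor commutative, and $u(x,y)\in x^+y^+$ implies $v(x,y)\in x^+y^+$.*

*Proof.* (1) If the first assertion fails, restriction to one letter gives $x^k\approx x^l$ with $k\le1$ and $k<l$. Together with $x^2\approx x^3$, this gives $x\approx x^2$. For the second assertion, restrict to two simple letters.

(2) Idempotent monoids and commutative monoids satisfy $(\alpha)$. If $v(x,y)\notin x^+y^+$, then by (1) it contains the factor $yx$. So $x\,u(x,y)\,y\approx x\,v(x,y)\,y$ reduces to $x^2y^2\approx(xy)^k$ with $k\geq2$, which gives $(\alpha)$. ∎

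## 3. Proof of Theorem C: "only if"

Let $\mathbf V\subseteq\mathbf P$ violate $(\alpha)$, $(\beta)$ and $(\bar\beta)$, and suppose that it has a finite basis. Frame the identities of the basis, and choose $n\ge3$ larger than the number of letters in each of them. A step of a deduction then replaces a word $\theta(u)$ by $\theta(v)$, where $\theta$ is a substitution and $u\approx v$ or $v\approx u$ is in the basis.

Call a word *good* if it equals $pwq$, where

$$p\in\{x,y_1\}^*y_1,\qquad w\in y_2^+\cdots y_{n-1}^+,\qquad q\in y_n\{x,y_n\}^*,$$

and $\mathbf V$ satisfies

$$p\,tx^2\approx xy_1^2\,tx^2,\qquad x^2t\,q\approx x^2t\,y_n^2x .$$

By $(\rho)$, the variety $\mathbf V$ satisfies $xy_1^2y_2^2\cdots y_n^2x\approx xy_1^2\,x\,y_2^2\cdots y_n^2x$. The left side is good and the right side is not. For a contradiction, it suffices to show that if $U=\theta(u)=pwq$ is good, then so is $U'=\theta(v)$.

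Since $u$ has fewer than $n$ letters, it has a letter $s$ such that $\theta(s)$ contains two different letters $y_j$. Hence $\theta(s)$ contains a factor $y_iy_{i+1}$. This factor occurs only once in $U$. So $s$ is simple in $u$, and by Lemma 2 it is simple in $v$.

Change $\theta(s)$ by inserting a new letter $t$ in the middle of this factor. We obtain an identity of $\mathbf V$,

$$U_1\,t\,U_2\approx U_1'\,t\,U_2',\qquad\text{where } U=U_1U_2,\quad U'=U_1'U_2', \tag{2}$$

in which $t$ stands between $y_i$ and $y_{i+1}$ on both sides. By Lemma 2, deleting $x$ from $U'$ leaves a word in $y_1^+\cdots y_n^+$. Thus in $U'$ the letters $y_1,\dots,y_i$ occur only in $U_1'$, and $y_{i+1},\dots,y_n$ occur only in $U_2'$.

Put $q'=U_2'(x,y_n)$. Restrict (2) to $x,t,y_n$ and multiply on the left by $x^2$. This gives

$$x^2t\,q'\approx x^2t\,q\approx x^2t\,y_n^2x.$$

Suppose that $q'$ begins with $x$. Then the substitution $t\mapsto tx$ does not change the first word modulo (h). So $\mathbf V$ satisfies $x^2ty_n^2x\approx x^2txy_n^2x$, which is equivalent to $(\beta)$. This is excluded.

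Therefore $q'$ begins with $y_n$, and $U_2'\in y_{i+1}^+\cdots y_{n-1}^+\,q'$. Dually, since $(\bar\beta)$ fails, $U_1'\in p'\,y_2^+\cdots y_i^+$, where $p'\in\{x,y_1\}^*y_1$ and $\mathbf V$ satisfies $p'tx^2\approx xy_1^2tx^2$. So $U'$ is good. ∎

## 4. Proof of Theorem C: "if"

By duality, we may assume that $\mathbf V\subseteq\mathbf P$ is non-trivial and satisfies $(\alpha)$ or $(\beta)$. Let $\Sigma$ consist of (h), the identity $xy^2z^2x\approx xy^2xz^2x$, and those of $(\alpha)$, $(\beta)$, $x\approx x^2$, $xy\approx yx$ that hold in $\mathbf V$. This finite set implies $(\rho)$ by Lemma 1. Write $\sim$ for equality modulo $\Sigma$.

Modulo $\Sigma$, every identity of $\mathbf V$ is equivalent to an aligned one. If $\mathbf V$ is idempotent, the two sides have the same letters, so we square both sides and frame. Otherwise we apply Lemma 2(1), reorder the letters if $\mathbf V$ is commutative, and frame.

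Call an identity *elementary* if, up to renaming letters, it has the form

$$t_0c_1t_1\cdots c_mt_m\approx t_0d_1t_1\cdots d_mt_m,$$

where the letters $x,y,t_0,\dots,t_m$ are distinct, the words $c_j,d_j\in\{x,y\}^*$ have length at most $4$, and $c_j\ne d_j$ for exactly one $j$. Encode it by the word $(c_1,d_1)\cdots(c_m,d_m)$ over a finite alphabet of pairs.

If one code is a subsequence of another, then all omitted pairs have equal entries. So the second identity follows from the first by a substitution for the $t_j$. Higman's lemma [7] says that any set of words over a finite alphabet has only finitely many minimal members in the subsequence order. Hence every set of elementary identities is equivalent to a finite subset.

It therefore suffices to derive each aligned identity (1) of $\mathbf V$ from $\Sigma$ and the elementary identities of $\mathbf V$.

**Step 1: balancing.** Suppose that $x$ occurs in $b_i$ but not in $a_i$. Let $u'$ be $u$ with $a_i$ replaced by $a_ix^2$. Let a subscript $x$ denote restriction to $x,t_0,\dots,t_m$.

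Padding block $i$ of $u_x\approx v_x$ by $(1,x^2)$ turns $u_x$ into $u_x'$, and does not change $v_x$ modulo (h). So $\mathbf V$ satisfies $u_x\approx u_x'$. Writing each non-empty block as $x^2$ makes this identity elementary. It implies $u\approx u'$: square one $x$ in every block of $u$ that contains $x$, and obtain the remaining letters by padding.

Repeating this step on either side, we may assume that (1) is balanced.

**Step 2: sorting.** By (h) and Lemma 1(1), we may assume that each letter of $a_j$ occurs exactly twice in $a_j$ and exactly twice in $b_j$. Match first occurrences with first, and second with second. Then $b_j$ is a permutation of the occurrences in $a_j$.

If $u\neq v$, some block is $a_i=p\,xy\,q$, where the two displayed occurrences stand in the opposite order in $b_i$. Necessarily $x\neq y$. Let $u'$ be $u$ with this block replaced by $p\,yx\,q$. Then $u'$ has one inversion fewer relative to $v$. By induction, it suffices to derive $u\approx u'$.

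Put $c_j=a_j(x,y)$ and $d_j=b_j(x,y)$. The key observation is that

$$p\,c_i\,q\sim p\,xy\,q,\qquad p\,d_i\,q\sim p\,yx\,q. \tag{3}$$

To see this, mark in $c_i$ and in $d_i$ the two occurrences that match the displayed ones. If the marked $x$ is a first occurrence, then $q$ contains $x$, and the unmarked $x$ lies between the marked one and $q$. If it is a second occurrence, then $p$ contains $x$, and the unmarked $x$ lies between $p$ and the marked one. In both cases Lemma 1(1) deletes the unmarked $x$. The same applies to $y$, which proves (3).

Now restrict (1) to $x,y,t_0,\dots,t_m$, and pad each block $j\ne i$ by $(c_j,c_j)$. Lemma 1(1) gives $c_j^3\sim c_j^2\sim c_jd_jc_j$. So $\mathbf V$ satisfies

$$t_0c_1^2t_1\cdots t_{i-1}\,c_i\,t_i\cdots c_m^2t_m\ \approx\ t_0c_1^2t_1\cdots t_{i-1}\,d_i\,t_i\cdots c_m^2t_m. \tag{4}$$

This identity becomes elementary when we keep only the first and last occurrence of each letter in each block. It remains to derive $u\approx u'$ from (4) and $\Sigma$.

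*Suppose that $(\alpha)$ holds.* In (4), pad block $i$ by $(p,q)$ and each other block $j$ by $(a_j,a_j)$. Lemma 1 gives $a_jc_j^2a_j\sim a_j^2\sim a_j$. By (3), the result is $u\approx u'$.

*Suppose that $(\beta)$ holds.* Let $w$ be the prefix of $u$ ending with $t_{i-1}$. In (4), substitute

$$t_0\mapsto wp,\qquad t_j\mapsto1\ \ (0<j<i),\qquad t_i\mapsto qt_i,\qquad t_j\mapsto a_jt_j\ \ (j>i).$$

The left side becomes

$$w\,p\,\underline{c_1^2\cdots c_{i-1}^2}\;c_i\,q\,t_i\ \underline{c_{i+1}^2}\,a_{i+1}t_{i+1}\cdots\underline{c_m^2}\,a_mt_m,$$

and the right side is the same with $d_i$ in place of $c_i$. Every underlined letter has a non-underlined occurrence to its left, and another to its right in the same block. Lemma 1(3) deletes all the underlined letters. By (3), the result is again $u\approx u'$. ∎

## 5. Proof of Theorem A

We use three more identities:

$$(\gamma)\ \ xty^2x\approx xt(yx)^2,\qquad(\bar\gamma)\ \ xy^2tx\approx(xy)^2tx,\qquad(\delta)\ \ xstx\approx xsxtx.$$

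Under (h), the identity $(\alpha)$ implies $(\gamma)$ and $(\bar\gamma)$. The identity $(\delta)$ allows a letter to be inserted anywhere between two of its occurrences. So it implies (h), $(\rho)$, $(\beta)$, $(\gamma)$ and their duals. We also note:

$(*)$ *If $\mathbf V$ satisfies* (h) *and violates $(\alpha)$ and $(\delta)$, then its framed identities are balanced.*

Indeed, they are aligned by Lemma 2. If $x$ occurred in just one of $a_i$ and $b_i$, then restricting to $x,t_{i-1},t_i$ and multiplying by $x$ at both ends would give $(\delta)$.

**Lemma 3.** *The monoid $A_0^1$ satisfies $(\delta)$ and violates $(\alpha)$. It belongs to every variety $\mathbf V$ that satisfies* (h) *and violates $(\alpha)$.*

*Proof.* The identity $(\delta)$ is trivial for $x=1$, and both its sides are $0$ for $x\in\{ba,0\}$. For $x\in\{a,b\}$, both sides equal $x$ if $s,t\in\{1,x\}$, and equal $0$ otherwise. The identity $(\alpha)$ fails at $x=b$, $y=a$.

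Take an identity of $\mathbf V$ and an evaluation of its letters in $A_0^1$. Writing each value as a word in $a,b$ gives an identity of $\mathbf V$ in the letters $a,b$. By Lemma 2, its sides have the same letters, and both or neither lie in $b^+a^+$. So they have the same value in $A_0^1$. ∎

**Lemma 4.** *The variety $\mathbf F$ satisfies $(\alpha)$ and $(\rho)$ and violates $(\beta)$. It is contained in every variety $\mathbf V$ that satisfies* (h) *and $(\gamma)$ and violates $(\alpha)$ and $(\beta)$.*

*Proof.* In $\mathbf F$ we have $(xy)^2\approx xy^2xy\approx x^2y^3\approx x^2y^2$. So the idempotents of any member form a submonoid, which satisfies $xyx\approx xy$. This gives $(\rho)$. It also lets us replace any block by the product of the squares of its letters, in order of first occurrence.

Consider the following partial maps of $\{1,2,3\}$, composed from left to right:

$$e:\ 1\mapsto1,\ 3\mapsto3;\qquad f:\ 2\mapsto3,\ 3\mapsto3;\qquad g:\ 1\mapsto2.$$

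They generate the monoid $T=\{\mathrm{id},e,f,ef,g,gf,0\}$. We have $zTz=\{0\}$ for $z\in\{g,gf,0\}$. So the defining identities of $\mathbf F$ need checking only for $x,y\in\{\mathrm{id},e,f,ef\}$. These four elements are idempotent, fix $3$, and satisfy $xyx=xy$. If $xy\ne yx$, then $x$ or $y$ is $f$, so the image of $xsyt$ lies in $\{3\}$ and the last identity holds too. Thus $T\in\mathbf F$. But $egf^2e=gf\ne0=egef^2e$, so $(\beta)$ fails.

Now take a framed identity of $\mathbf V$. By $(*)$, it is a balanced identity (1). We claim that if $x$ and $y$ occur in opposite orders in $\operatorname{ini}(a_i)$ and $\operatorname{ini}(b_i)$, then both occur in earlier blocks.

Suppose, say, that $y$ does not. Restrict to $x$, $y$ and $t=t_{i-1}$. Multiply by $x$ on the left and by $(yx)^2$ on the right. Modulo (h), this gives $xt(yx)^2\approx xtx(yx)^2$. Applying $(\gamma)$ to both sides gives $(\beta)$, a contradiction.

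In $\mathbf F$, replace every block of (1) by a product of squares as above. The last defining identity of $\mathbf F$ transposes two adjacent squares whenever both letters occur earlier. By the claim, such transpositions sort one side into the other. So (1) holds in $\mathbf F$. ∎

**Proof of Theorem A.** By Lemmas 3 and 4 and duality, $\mathbf W$ lies in $\mathbf P$, satisfies $(\gamma)$ and $(\bar\gamma)$, and violates $(\alpha)$, $(\beta)$ and $(\bar\beta)$. By Theorem C, it is not FB.

By Theorem C again, any non-FB subvariety of $\mathbf W$ violates $(\alpha)$, $(\beta)$ and $(\bar\beta)$. By the same lemmas it contains $\mathbf A_0$, $\mathbf F$ and $\overline{\mathbf F}$, so it equals $\mathbf W$. Hence $\mathbf W$ is a limit variety.

Since $\mathbf W$ is self-dual, the following observations separate it from the other thirteen.

- $A^1$ violates $(\bar\gamma)$ at $x=b$, $y=a$, $t=c$.
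- Jackson's two varieties and $\mathbf K$ violate (h). In the former, $xtx$ equals no other word. In the generator of the latter, as presented in [6, Section 2], $bcb\ne0=b^2cb$.
- By definition, $\mathbf J$ satisfies $x^2y^2\approx y^2x^2$, and $\mathbf J_1$ and $\mathbf J_2$ satisfy $xyxz\approx xyxzx$. Both identities fail in $A_0^1$. ∎

## 6. Proof of Theorem B

We quote three earlier results, all of which are also used in [6]. The last two are needed only for the assertions about $\mathbf C\vee\mathbf R$.

**(I)** ([5, Sorting Lemma 2] with [4, Theorem 5.11].) A non-HFB variety of aperiodic monoids that contains none of the first eleven varieties satisfies either $\{xtx\approx xtx^2,\ (\bar\gamma)\}$ or the dual pair of identities.

**(II)** (Wismath [13].) Every variety of idempotent monoids is FB. If it violates $(\delta)$, it contains $\mathbf R$ or $\overline{\mathbf R}$.

**(III)** (Fennemore [2].) For a non-empty word $u$, let $r(u)$ be its longest suffix that omits a letter of $u$. An identity $u\approx v$ between non-empty words holds in $\mathbf R$ if and only if $\operatorname{ini}(u)=\operatorname{ini}(v)$ and $r(u)\approx r(v)$ holds in $\mathbf R$.

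Note also that an identity holds in $\mathbf C$ exactly when its sides have the same simple letters and the same multiple letters.

**Lemma 5.** *If $\mathbf V$ satisfies* (h) *and violates $(\bar\gamma)$, then $A^1\in\mathbf V$.*

*Proof.* The variety $\mathbf V$ violates $(\alpha)$ and $(\delta)$. As in Lemma 3, it suffices to compare the values of the sides of an identity $u\approx v$ of $\mathbf V$ in the letters $a,b,c$. We may assume that $u$ is non-zero in $A^1$ and, by Lemma 3, that it contains $c$.

Then $u=u_1cu_2$ with $u_1\in b^*a^*$ and $u_2\in b^*$. By $(*)$, we have $v=v_1cv_2$ with $\operatorname{con}(v_k)=\operatorname{con}(u_k)$ for $k=1,2$. The values agree unless $v_1$ contains the factor $ab$. In that case, substitute $c\mapsto ac$ and multiply by $b$ at both ends. This gives $ba^2cb\approx(ba)^2cb$, which is $(\bar\gamma)$, a contradiction. ∎

**Lemma 6.** $\mathbf C\vee\mathbf B=\operatorname{var}\{(\mathrm h),(\alpha)\}$.

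*Proof.* Both $\mathbf C$ and $\mathbf B$ satisfy (h) and $(\alpha)$.

For the converse, fix a letter $t$ of a word. Doubling a factor either leaves the prefix before the first $t$ unchanged or doubles a factor of that prefix. The same holds for the suffix after the last $t$. So cutting an identity of $\mathbf B$ at a letter that is simple on both sides gives two identities of $\mathbf B$.

Hence a framed identity of $\mathbf C\vee\mathbf B$ has the form (1), with each $a_j\approx b_j$ true in $\mathbf B$. Square all its multiple letters using (h). The resulting identity follows from (h) and $(\alpha)$, because the idempotents form a submonoid. ∎

**Lemma 7.** *The variety $\mathbf C\vee\mathbf R$ is FB.*

*Proof.* It satisfies (h), $(\alpha)$ and, by (III),

$$xy\,sxty\approx xyx\,sxty,\qquad xy\,sytx\approx xyx\,sytx.$$

Write $\sim$ for equality modulo these identities. They allow $xy\leftrightarrow xyx$ whenever $x$ and $y$ both occur further right. Consequently,

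$$aq\sim\operatorname{ini}(a)\,q\quad\text{for all words $a,q$ with }\operatorname{con}(a)\subseteq\operatorname{con}(q). \tag{5}$$

Indeed, to remove the last $x$ from a factor $xy_1\cdots y_kx$ of $a$, first insert $x$ after each of $y_1,\dots,y_{k-1}$. Then delete the $x$ after $y_k,\dots,y_1$ in turn.

Let $wu\approx wv$ be an identity of $\mathbf C$ whose sides end with a simple letter, and suppose that $u\approx v$ holds in $\mathbf R$. We show that $wu\sim wv$ by induction on $|\operatorname{con}(u)|$. The case $w=1$ covers all framed identities of $\mathbf C\vee\mathbf R$.

If $u$ is empty, so is $v$. Otherwise let $t$ be the first letter of $u$ that is simple in $wu$. By (III), $u=at\cdots$ and $v=bt\cdots$ with $\operatorname{ini}(a)=\operatorname{ini}(b)$, and $r(u)$ and $r(v)$ omit the same letter $z$.

We have $wu\sim w\,a\,z\,r(u)$. This is an equality if $z=t$. If $z\ne t$, the last $z$ lies in $a$, and we double the suffix of $a$ that starts there, by Lemma 1(2). The same applies to $v$. By (5),

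$$wu\sim w\operatorname{ini}(a)\,z\,r(u),\qquad wv\sim w\operatorname{ini}(a)\,z\,r(v).$$

Since $r(u)\approx r(v)$ holds in $\mathbf R$, the induction hypothesis finishes the proof. ∎

**Proof of Theorem B.** By (I) and duality, we may assume that $\mathbf V$ satisfies $xtx\approx xtx^2$ and $(\bar\gamma)$. Putting $y=1$ in $(\bar\gamma)$ gives the rest of (h). Since $\mathbf V$ is not HFB, it violates $(\beta)$ and $(\bar\beta)$, by Lemma 1(3), its dual and Theorem C.

Suppose that $\mathbf V$ violates $(\alpha)$. Then it contains $\mathbf A_0$ and $\overline{\mathbf F}$, by Lemma 3 and the dual of Lemma 4. If $(\gamma)$ holds, it also contains $\mathbf F$, and hence $\mathbf W$. If $(\gamma)$ fails, it contains $\overline{\mathbf A}\vee\overline{\mathbf F}$, by the dual of Lemma 5. Both cases are excluded. So $(\alpha)$ holds, and $\mathbf V\subseteq\mathbf C\vee\mathbf B$ by Lemma 6.

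By Theorem C and Lemma 1(2), the variety $\mathbf V$ violates $xy^2z^2x\approx xy^2xz^2x$. Thus the submonoid of idempotents of some member violates $(\delta)$. By (II), $\mathbf V$ contains $\mathbf R$ or $\overline{\mathbf R}$. Also by (II), $\mathbf V$ is not idempotent, so it contains $\mathbf C$ by Lemma 2(1).

Finally, distinct limit varieties are incomparable, so these conclusions apply to any further limit variety. By Lemma 7, such a variety equals neither $\mathbf C\vee\mathbf R$ nor its dual. ∎

## References

1. C. C. Edmunds, On certain finitely based varieties of semigroups, *Semigroup Forum* 15 (1977), 21–39.
2. C. F. Fennemore, *All varieties of bands*, Ph.D. thesis, 1969, Lemma 3.20; see also *Math. Nachr.* 48 (1971), 237–262.
3. S. V. Gusev, A new example of a limit variety of monoids, *Semigroup Forum* 101 (2020), 102–120.
4. S. V. Gusev, Y. X. Li and W. T. Zhang, Limit varieties of monoids satisfying a certain identity, *Algebra Colloq.* (2025); arXiv:2107.07120.
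5. S. V. Gusev and O. B. Sapir, Classification of limit varieties of $J$-trivial monoids, *Comm. Algebra* 50 (2022); arXiv:2009.06904.
6. S. V. Gusev and O. B. Sapir, Limit varieties of aperiodic monoids, arXiv:2510.06854.
7. G. Higman, Ordering by divisibility in abstract algebras, *Proc. London Math. Soc.* (3) 2 (1952), 326–336.
8. M. Jackson, Finiteness properties of varieties and the restriction to finite algebras, *Semigroup Forum* 70 (2005), 159–187.
9. M. Jackson and E. W. H. Lee, Monoid varieties with extreme properties, *Trans. Amer. Math. Soc.* 370 (2018), 4785–4812.
10. E. W. H. Lee, Maximal Specht varieties of monoids, *Mosc. Math. J.* 12 (2012), 787–802.
11. O. B. Sapir, Finitely based monoids, *Semigroup Forum* 90 (2015), 587–614.
12. O. B. Sapir, Limit varieties generated by finite non-$J$-trivial aperiodic monoids, *Semigroup Forum* 107 (2023), 732–750.
13. S. L. Wismath, The lattices of varieties and pseudovarieties of band monoids, *Semigroup Forum* 33 (1986), 187–198.
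14. W. T. Zhang and Y. F. Luo, A new example of limit variety of aperiodic monoids, arXiv:1901.02207.
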